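\documentclass[12pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\So}{\mathring{S}}
\newcommand{\tD}{\widetilde{\nabla}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Area}{Area}
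\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Improved index bounds for constant mean curvature surfaces\\ by a trace estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the upper bound of Seemungal and Sharp for the index plus nullity of a closed, possibly branched, constant mean curvature (CMC) surface in a three-manifold. The coefficient of the genus is lowered from $6$ to less than $4$. Alternatively, keeping their topological term, the constant in front of the Willmore-type energy is lowered from $60/\pi$ to $81/(64\pi)$. The method also shows that the index plus nullity of a meromorphic function is at most four times its degree.
\end{abstract}

\section{Introduction}

In dimension $m\geq3$, the Cwikel--Lieb--Rozenbljum inequality controls the number of non-positive eigenvalues of $-\Delta-q$ by $\int q_+^{m/2}$. The proof of Li and Yau \cite{LY} needs only a Sobolev inequality. Cheng and Tysk \cite{CT} used this to bound the Morse index of a minimal submanifold by its volume and total curvature.

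\subsection{The case $m=2$}

On surfaces there is no such inequality for general potentials, and one has to use the structure of the Jacobi operator. Ejiri and Micallef \cite{EM} showed that, along a branched minimal surface, the Hessians of area and Dirichlet energy differ by a term which can be removed on a subspace of finite codimension. Seemungal and Sharp \cite{SS} carried this over to CMC surfaces.

\paragraph{Terminology}
Throughout, $\Si$ is a closed connected Riemann surface of genus $g$ and $N$ is an oriented Riemannian three-manifold. A \emph{branched CMC $h$-immersion} is a branched conformal immersion $u:\Si\to N$ with unit normal $\nu$ and mean curvature vector $\tr A=h\nu$, where $h$ is constant. It has $b$ branch points, counted with multiplicity. Its index $i_{\A_h}$ and nullity $n_{\A_h}$ are those of
\[
Q(f)=\int_\Si|\ed f|^2-\big(|A|^2+\Ric(\nu,\nu)\big)f^2\,\ed\Si,\qquad f\in C^\infty(\Si).
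\]
When $N$ is isometrically embedded in $\R^d$ with second fundamental form $\sff$, we put
\[
J=\sup_{|X|=1}|\sff(X,X)|,\qquad H_0^2=h^2+4J^2,\qquad w=\frac{1}{\pi}H_0^2\Area(\Si).
\]
Finally, as in \cite{EM,SS},
\[
r=\begin{cases}6g-6-2b& b\leq 2g-3,\\ 4g-2+2\lfloor -b/2\rfloor& 2g-2\leq b\leq 4g-4,\\ 0& b\geq 4g-3.\end{cases}
\]

\begin{theorem}[Seemungal--Sharp \cite{SS}]\label{thm:SS}
A branched CMC $h$-immersion satisfies $i_{\A_h}+n_{\A_h}\leq r+60w$. The term $r$ may be dropped if it is totally umbilic.
\end{theorem}

The comparison behind this theorem has since been extended to capillary surfaces \cite{Se} and, for minimal surfaces, made equivariant \cite{KS}. For $b=0$ and $g\geq2$ the number $r=6g-6$ is the dimension of Teichm\"uller space, and as far as we know this term has not been lowered in general since \cite{EM}. Our main result lowers it.

\begin{theorem}\label{thm:main}
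Let $u:\Si\to N^3\hookrightarrow\R^d$ be a branched CMC $h$-immersion. Then
\begin{equation}\label{eq:main1}
i_{\A_h}+n_{\A_h}\leq 4g-6-2b+10\sqrt{gw}+19w.
\end{equation}
For each $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, such that
\begin{equation}\label{eq:main2}
i_{\A_h}+n_{\A_h}\leq\Big(\frac{63}{16}+\delta\Big)g-\frac{15}{8}\,b+C_\delta\,w.
\end{equation}
In particular $i_{\A_h}+n_{\A_h}\leq 4g-b+Cw$ with $C$ universal. Moreover
\begin{equation}\label{eq:main3}
i_{\A_h}+n_{\A_h}\leq r+\frac{81}{64}\,w,
\end{equation}
and $i_{\A_h}+n_{\A_h}\leq\frac{27}{64}w$ if $u$ is totally umbilic.
\end{theorem}

\begin{remark}
We do not obtain the optimal constants. A round sphere in $\R^3$ has $r=0$, $w=16$ and $i_{\A_h}+n_{\A_h}=4$, so neither $81/64$ nor $27/64$ can be replaced by less than $1/4$. The Lawson surfaces $\xi_{g,1}\subset\Sp^3$, $g\geq2$, have area less than $8\pi$, and they have index $2g+3$ and nullity $6$ \cite{KW}. So the best coefficient of $g$ lies in $[2,63/16]$. The doublings of \cite{CS}, with three parameters for each neck, suggest that it is at least $3$, but we do not prove this.
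\end{remark}

The idea is as follows. The difference between the two Hessians is a quadratic form of rank at most $r$, and \cite{EM,SS} discard one dimension for each unit of rank. We estimate its \emph{trace} with respect to the Dirichlet integral instead. The differential of a variation is orthogonal to all $\R^d$-valued harmonic one-forms, and by Bessel's inequality these forms use up roughly $2g$ of the available dimensions. For minimal surfaces in flat space the argument has no error terms, and it gives the following.

\begin{theorem}\label{thm:gauss}
Let $\phi:\Si\to\Sp^2$ be holomorphic of degree $k\geq1$. The index $i_\phi$ and nullity $n_\phi$ of $\int_\Si|\ed f|^2-|\ed\phi|^2f^2$ satisfy
\[
i_\phi+n_\phi\leq 4k\qquad\text{and}\qquad i_\phi\leq 2k+g-1.
\]
\end{theorem}

Thus, by \cite{FC}, a non-flat complete orientable minimal surface in $\R^3$ of finite total curvature has index plus bounded nullity at most $\frac1{2\pi}\int|A|^2$. Equality holds for the catenoid and for Enneper's surface, so the constant is sharp. Earlier bounds are $i_\phi\leq7.68183\,k$, due to Tysk \cite{Ty}, and bounds of size $3k+3g$ in \cite{EM}. For $g=0$ the second inequality is the sharp bound of \cite{MR,EK}.

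Seemungal and Sharp conjectured a lower bound of the same order as Theorem \ref{thm:SS} for branched CMC immersions: $i_{\A_h}+n_{\A_h}\geq c\,((1+h^2)\Area(\Si)+g)$ in positive sectional curvature, and $i_{\A_h}+n_{\A_h}\geq c\,(h^2\Area(\Si)+g)$ in $\R^3$ and in flat tori. Caniato \cite{Ca} recently proved such bounds for unbranched minimal surfaces by means of a general spectral inequality. We need a variant of his inequality for \eqref{eq:main2}, so we record what it gives for CMC surfaces. The first part of the next theorem is a direct application of his method.

\begin{theorem}\label{thm:conj}
If $u$ is a CMC $h$-immersion with $b=0$ and $\Ric\geq\rho\geq0$, then
\[
i_{\A_h}+n_{\A_h}\geq\frac g{11}+\frac{3}{88\pi}(h^2+2\rho)\Area(\Si).
\]
If branch points are allowed, the conjecture fails in $\Sp^3$, in $\R^3$ and in flat tori.
\end{theorem}

Finally, when the ambient curvature is negative enough, \cite{SS} bounds the index by $r$. This can be halved.

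\begin{theorem}\label{thm:curv}
Let $u:\Si\to N^3$ be a branched CMC $h$-immersion, and suppose that the sectional curvatures of $N$ are at most $\kappa_0$. If $h^2+4\kappa_0\leq0$ then $i_{\A_h}\leq r/2$. If $h^2+4\kappa_0<0$ then $i_{\A_h}+n_{\A_h}\leq r/2$.
\end{theorem}

For $h=0$ this is an infinitesimal form of Toledo's theorem \cite{To} that energy is plurisubharmonic on Teichm\"uller space.

\section{Comparison of second variations and the trace of the defect}

In an isothermal coordinate the CMC equation says that $u_z$ is holomorphic for a smooth connection on $u^*TN\otimes\C$. Hence the tangent planes extend smoothly across the branch points, and $u^*TN=\xi\oplus\R\nu$, where $\xi$ is the ramified tangent bundle. It is a complex line bundle of degree $2-2g+b$. We write $j$ for the complex structures of both $T\Si$ and $\xi$, and $\nabla^\top$ for the connection on $\xi$. Away from the branch points we identify $\xi$ with $T\Si$, and $e_1,e_2=je_1$ is an orthonormal frame. Norms $\|\cdot\|$ are those of $L^2(\ed\Si)$, and on one-forms $*\beta=-\beta\circ j$.

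Let $S=-\nabla\nu=\So+\frac h2\ed u$ be the shape operator and $K$ the Gauss curvature. As a surface in $\R^d$, $\Si$ has mean curvature vector $\vec H=h\nu+\mathcal J$, where $\mathcal J=\sum_i\sff(e_i,e_i)$. Therefore
\begin{equation}\label{eq:K}
|\vec H|\leq H_0,\qquad K\leq H_0^2/4,
\end{equation}
and $H_0>0$ because $\Si$ is closed. The sectional curvatures of $N$ lie in $[-2J^2,J^2]$.

A $\xi$-valued one-form $\beta$ is \emph{anti-conformal} if $\beta\circ j=-j\beta$. For example, $\So$ is anti-conformal. Let $\varpi$ be the pointwise orthogonal projection of $\R^d$-valued one-forms onto anti-conformal ones:
\[
\varpi\beta=\tfrac12\big(\beta^\top+j\circ\beta^\top\circ j\big),
\]
where $\beta^\top$ is the component in $\xi$. The operator $\cD\sigma=\varpi\,\ed\sigma$ is the Cauchy--Riemann operator of $\xi$. The \emph{conformal defect} of $v=f\nu+\sigma$, with $\sigma\in\Gamma(\xi)$, is
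\[
\mu(v)=\varpi\,\ed v=\cD\sigma-f\So .
\]

We also use the metric connection familiar from the Lawson correspondence,
\[
\tD=\nabla-\tfrac h2\Gamma,\qquad \Gamma_Xv=\inner{X,\sigma}\nu-fX .
\]
It is obtained from $\nabla$ by replacing $S$ with $\So$. Let $\hR=R^N+\frac{h^2}4R^0$, where $R^0$ is the curvature tensor of constant curvature $1$ and sectional curvatures are given by $R(X,Y,Y,X)$. The Gauss equation reads
\begin{equation}\label{eq:gauss}
K+\tfrac12|\So|^2=\hR(e_1,e_2,e_2,e_1).
\end{equation}
Since $h$ is constant, $\So$ satisfies the same Codazzi equation as $S$. These two facts say that $\tD$ has curvature $\hR(e_1,e_2)$.

The next lemma is the comparison theorem of \cite{EM,SS}, in the two forms that we need.

\begin{lemma}\label{lem:comp}
For every smooth $v=f\nu+\sigma$,
\begin{align}
Q(f)&=\int_\Si|\tD v|^2-2|\mu(v)|^2-\sum_i\hR(v,e_i,e_i,v)\,\ed\Si\label{eq:comp1}\\
&=\|\ed v\|^2-2\|\mu(v)\|^2-e(v),\label{eq:comp2}
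\end{align}
where $|e(v)|\leq\sqrt2\,|h|\,\|v\|\,\|\ed v\|+2J^2\|v\|^2$. Moreover
\begin{equation}\label{eq:boch}
2\|\cD\sigma\|^2=\int_\Si|\nabla^\top\sigma|^2-K|\sigma|^2\,\ed\Si .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tD v=(\ed f+\inner{\So,\sigma})\nu+B$ with $B=\nabla^\top\sigma-f\So$, and $\varpi B=\mu(v)$. Every $2\times2$ matrix satisfies $|B|^2-2|\varpi B|^2=2\det B$. Hence
\begin{align*}
|\tD v|^2-2|\mu(v)|^2={}&|\ed f|^2-|\So|^2f^2+\tfrac12|\So|^2|\sigma|^2+2\det\nabla^\top\sigma\\
&+2\inner{\So\sigma,\nabla f}+2f\inner{\So,\nabla^\top\sigma}.
\end{align*}
The Codazzi equation gives $\operatorname{div}\So=-\Ric(\cdot,\nu)$, so
\begin{align*}
\ed\inner{\nabla^\top\sigma,j\sigma}&=\big(2\det\nabla^\top\sigma-K|\sigma|^2\big)\,\ed\Si,\\
\ed\big({*}f\inner{\So,\sigma}\big)&=\big(\inner{\So\sigma,\nabla f}+f\inner{\So,\nabla^\top\sigma}-f\Ric(\sigma,\nu)\big)\,\ed\Si .
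\end{align*}
Both one-forms on the left are smooth on all of $\Si$, so Stokes' theorem applies. The first identity gives \eqref{eq:boch}. By \eqref{eq:gauss},
\[
\sum_i\hR(v,e_i,e_i,v)=\big(\Ric(\nu,\nu)+\tfrac{h^2}2\big)f^2+2f\Ric(\sigma,\nu)+\big(K+\tfrac12|\So|^2\big)|\sigma|^2 .
\]
Since $|A|^2=|\So|^2+h^2/2$, we obtain \eqref{eq:comp1}.

Next, $|\Gamma v|^2=2f^2+|\sigma|^2=\sum_iR^0(v,e_i,e_i,v)$. The Gauss equation of $N\subset\R^d$ gives $|\nabla v|^2-\sum_iR^N(v,e_i,e_i,v)=|\ed v|^2-\inner{\sff(v,v),\mathcal J}$. Expanding $|\tD v|^2$ yields \eqref{eq:comp2} with
\[
e(v)=\int_\Si h\inner{\Gamma v,\ed v}+\inner{\sff(v,v),\mathcal J}\,\ed\Si .\qedhere
\]
\end{proof}

\paragraph{Minimising the defect}
Let $\cQ$ be the orthogonal complement of the range of $\cD$ among anti-conformal forms. Let $\Pi$ be the $L^2$-orthogonal projection of $\R^d$-valued one-forms onto $\cQ$. By the Riemann--Roch and Clifford theorems (see \cite{EM}), the real dimensions satisfy
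\begin{equation}\label{eq:RR}
\dim\cQ=6g-6-2b+\dim\ker\cD,\qquad \dim\cQ\leq r.
\end{equation}
On anti-conformal forms $*$ acts as $j$, and $\cD(j\sigma)=j\cD\sigma$. Thus $\Pi$ commutes with $*$.

Given $f$, let $\sigma_f\perp\ker\cD$ solve $\cD\sigma_f=(1-\Pi)(f\So)$, and put $v_f=f\nu+\sigma_f$. The map $f\mapsto v_f$ is linear and injective, and
\begin{equation}\label{eq:vf}
\mu(v_f)=\Pi\,\ed v_f=-\Pi(f\So).
\end{equation}

The following estimate is the key step.

\begin{proposition}\label{prop:trace}
Let $v_1,\dots,v_p:\Si\to\R^d$ be smooth maps whose differentials are $L^2$-orthonormal. Then
\[
\sum_{l=1}^p2\|\Pi\,\ed v_l\|^2\leq\cT:=4g-6-2b+\frac3{\sqrt2}\sqrt{gw}+\frac9{16}w .
\]
This includes the case $p=0$, so $\cT\geq0$.
\end{proposition}

\begin{proof}
Let $\omega_1,\dots,\omega_{2g}$ be an orthonormal basis of the real harmonic one-forms, and let $E_1,\dots,E_d$ be an orthonormal basis of $\R^d$. By the Hodge decomposition, the forms $\ed v_l$, $*\ed v_l$ and $\omega_a\otimes E_\alpha$ together are orthonormal. Apply Bessel's inequality to each member of an orthonormal basis of $\cQ$ and sum. As $\Pi$ commutes with $*$, this gives
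\[
2\sum_l\|\Pi\,\ed v_l\|^2+\sum_{a,\alpha}\|\Pi(\omega_a\otimes E_\alpha)\|^2\leq\dim\cQ .
\]
For a unit vector $E$, the quantity $|\varpi(\omega\otimes E)|^2$ equals $\frac12|\omega|^2$ if $E\in\xi$, and it vanishes if $E\perp\xi$. Hence $\sum_\alpha|\varpi(\omega\otimes E_\alpha)|^2=|\omega|^2$ at every point. Since $\varpi-\Pi$ is the projection onto the range of $\cD$, we get
\begin{equation}\label{eq:bessel}
2\sum_l\|\Pi\,\ed v_l\|^2\leq\dim\cQ-2g+\cE,\qquad \cE=\sum_{a,\alpha}\|(\varpi-\Pi)(\omega_a\otimes E_\alpha)\|^2 .
\end{equation}

To estimate $\cE$, let $\sigma_n$ be an $L^2$-orthonormal eigenbasis of the form $\|\cD\sigma\|^2$, with eigenvalues $\tau_n$. The forms $\tau_n^{-1/2}\cD\sigma_n$ with $\tau_n>0$ are an orthonormal basis of the range of $\cD$. If $\cH$ denotes the projection onto $\R^d$-valued harmonic forms, then
\[
\cE=\sum_{\tau_n>0}\tau_n^{-1}\|\cH\cD\sigma_n\|^2,
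\]
and each term is at most $1$.

The second fundamental form $\mathbf A$ of $\Si$ in $\R^d$ satisfies $\mathbf A(X,\sigma)+\mathbf A(jX,j\sigma)=\inner{X,\sigma}\vec H$. With $\sigma^\flat=\inner{\ed u,\sigma}$, it follows that
\begin{equation}\label{eq:exact}
2\cD\sigma=\ed\sigma-*\ed(j\sigma)-\sigma^\flat\otimes\vec H .
\end{equation}
So $\cH\cD\sigma=-\frac12\cH(\sigma^\flat\otimes\vec H)$. The one-forms $\sigma_n^\flat$ are orthonormal, and Bessel's inequality gives
\[
\sum_n\|\cH\cD\sigma_n\|^2\leq\frac14\sum_{a,\alpha}\|\inner{\vec H,E_\alpha}\,\omega_a\|^2\leq\frac g2H_0^2 .
\]
Therefore, for every $t>0$,
\[
\dim\ker\cD+\cE\leq\#\{n:\tau_n\leq tH_0^2\}+\frac g{2t}.
\]
By \eqref{eq:K} and \eqref{eq:boch}, the count on the right is at most the number of eigenvalues of the rough Laplacian of $\xi$ in $[0,(2t+\frac14)H_0^2]$. By Lemma \ref{lem:count} this is at most $\frac94tw+\frac9{16}w$. Taking the infimum over $t$ gives
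\[
\dim\ker\cD+\cE\leq\frac3{\sqrt2}\sqrt{gw}+\frac9{16}w,
\]
and we conclude by \eqref{eq:RR} and \eqref{eq:bessel}.
\end{proof}

\section{The CMC index bounds: proofs of the main theorems}

Write $I=i_{\A_h}+n_{\A_h}$, and let $\cN$ be an $I$-dimensional space of smooth functions on which $Q\leq0$. Choose a basis $v_1,\dots,v_I$ of $\{v_f:f\in\cN\}$ which is $L^2$-orthonormal and whose differentials are orthogonal. Order it so that $x_l=\|\ed v_l\|^2$ is non-decreasing. Since $|\ed v|\geq|\nabla v|$, the min-max principle and Lemma \ref{lem:count}, applied to $u^*TN$, give
\begin{equation}\label{eq:xl}
l\leq\frac{27}{16}\Big(\frac{x_l}{H_0^2}+\frac14\Big)w .
\end{equation}

\begin{proof}[Proof of \eqref{eq:main1}]
Put $y_l=1-2\|\Pi\,\ed v_l\|^2/x_l$, with $y_l=1$ if $x_l=0$. Proposition \ref{prop:trace} gives $I\leq\cT+\sum_ly_l$. We claim that
\begin{equation}\label{eq:yl}
y_l\leq\frac32\Big(\frac{x_l}{H_0^2}+\frac14\Big)^{-1/2}.
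\end{equation}
If $x_l\leq2H_0^2$ this holds because $y_l\leq1$. Otherwise let $s=H_0/\sqrt{x_l}<1/\sqrt2$, and write $|h|=H_0\cos\theta$ and $2J=H_0\sin\theta$. By \eqref{eq:comp2}, \eqref{eq:vf} and $Q\leq0$,
\[
y_l\leq\frac{|e(v_l)|}{x_l}\leq\sqrt2\,s\cos\theta+\tfrac12s^2\sin^2\theta\leq\sqrt2\,s\big(\cos\theta+\tfrac12\sin^2\theta\big)\leq\sqrt2\,s .
\]
For $s^2\leq\frac12$ we have $\sqrt2\,s\leq\frac32(s^{-2}+\frac14)^{-1/2}$, which proves \eqref{eq:yl}.

Combining \eqref{eq:xl}, \eqref{eq:yl} and $\sum_{l\leq I}l^{-1/2}\leq2\sqrt I$, we find
\[
I\leq\cT+\sqrt{cwI},\qquad c=\tfrac{243}{16}.
\]
Solving this quadratic inequality gives $I\leq\cT+cw+\sqrt{cw\cT}$. Now $\sqrt\cT\leq2\sqrt g+\frac34\sqrt w$ and $\sqrt c<3.9$, so
\[
I\leq4g-6-2b+\big(\tfrac3{\sqrt2}+7.8\big)\sqrt{gw}+\big(\tfrac9{16}+\tfrac{243}{16}+2.925\big)w .
\]
The two brackets are less than $10$ and $19$ respectively.
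\end{proof}

\begin{remark}
For branched minimal surfaces in a manifold $N^n$ of any dimension, \eqref{eq:comp2} holds by \cite[Theorem 2.1]{EM}, with normal sections in place of $f\nu$. Proposition \ref{prop:trace} does not involve the codimension. The same proof therefore bounds the index plus nullity by $4g-6-2b+C_n(\sqrt{gw}+w)$.
\end{remark}

\begin{proof}[Proof of \eqref{eq:main3} and of the umbilic case]
By \eqref{eq:RR} and \eqref{eq:vf}, $\mu(v_f)=0$ on a subspace of $\cN$ of codimension at most $r$. The sectional curvatures of $\hR$ are at most $H_0^2/4$. So on this subspace \eqref{eq:comp1} gives $\|\tD v_f\|^2\leq\frac12H_0^2\|v_f\|^2$. Lemma \ref{lem:count}, applied to $(u^*TN,\tD)$, bounds its dimension by $\frac{27}{16}\cdot\frac34w=\frac{81}{64}w$.

If $u$ is totally umbilic then $|A|^2+\Ric(\nu,\nu)\leq\frac12H_0^2$, and we apply Lemma \ref{lem:count} to the trivial line bundle instead.
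\end{proof}

\subsection{Proofs of Theorems \ref{thm:curv} and \ref{thm:gauss}}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Extend the metric and the curvature complex multilinearly, $f\mapsto v_f$ complex linearly, and $Q$ as a Hermitian form. Let $Z=(e_1-ie_2)/\sqrt2$. For complex $f$ and $V=v_f$ we have
\[
|\mu(V)|^2=|\mu'|^2+|\mu''|^2,\qquad \mu'=\inner{\tD_ZV,Z},\quad\mu''=\inner{\tD_{\bar Z}V,\bar Z}.
\]
Here $\mu'$ and $\mu''$ represent the components of $\mu(V)$ in the two eigenspaces of $*$. These split $\cQ\otimes\C$ into conjugate halves. So $\mu''=0$ amounts to $\frac12\dim\cQ\leq r/2$ complex linear conditions on $f$.

We now argue as Micallef and Moore do in \cite{MM}. Integration by parts and the Bianchi identity give
\[
\int_\Si|\tD_{\bar Z}V|^2-|\tD_ZV|^2=\int_\Si\hR(\bar Z,Z,V,\bar V)=\int_\Si\hR(V,Z,\bar Z,\bar V)-\hR(V,\bar Z,Z,\bar V).
\]
Thus \eqref{eq:comp1} becomes
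\begin{equation}\label{eq:MM}
Q(f)=2\int_\Si|\tD_ZV|^2-|\mu'|^2-|\mu''|^2-\hR(V,\bar Z,Z,\bar V)\,\ed\Si .
\end{equation}
In dimension three every real bivector is decomposable, so $\hR(V,\bar Z,Z,\bar V)\leq(\kappa_0+\frac{h^2}4)|V\wedge\bar Z|^2$. Also $|V\wedge\bar Z|\geq|f|$ and $|\mu'|\leq|\tD_ZV|$. If $h^2+4\kappa_0\leq0$, we conclude that
\[
Q(f)\geq-\tfrac12(h^2+4\kappa_0)\|f\|^2\qquad\text{whenever }\mu''=0 .
\]
Complexifying a real space on which $Q<0$, respectively $Q\leq0$, gives a complex space of the same dimension with the same property. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $Q(f)=\int|\ed f|^2-|\ed\phi|^2f^2$. Take $d=3$, $\nu=\phi$ and $\xi=\phi^\perp$, oriented so that $S=-\ed\phi$ is anti-conformal. Then $\deg\xi=-2k$, so $\ker\cD=0$ and $\dim\cQ=2(2k+g-1)$.

By the Weierstrass representation, $\phi$ is locally the Gauss map of a minimal immersion in $\R^3$. The pointwise identities behind \eqref{eq:comp2}, \eqref{eq:exact} and \eqref{eq:MM} then hold with $\tD=\ed$, $\hR=0$ and $\vec H=0$. In this case they involve only $\phi$ and the conformal structure, so they hold on all of $\Si$. The preceding proof now gives $i_\phi\leq\frac12\dim\cQ=2k+g-1$.

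Furthermore $Q(f)=\|\ed v_f\|^2-2\|\Pi\,\ed v_f\|^2$, and $\cE=0$ by \eqref{eq:exact}. So \eqref{eq:bessel} reads
\begin{equation}\label{eq:4k}
\sum_l2\|\Pi\,\ed v_l\|^2\leq\dim\cQ-2g=4k-2 .
\end{equation}
Let $\cN$ be spanned by the eigenfunctions of the pulled-back metric with eigenvalue at most $2$. It has dimension $I=i_\phi+n_\phi$, and it contains $1$ and the functions $\inner{\phi,E}$ for $E\in\R^3$. For $f=\inner{\phi,E}$ we have $v_f=E$. Hence $\{\ed v_f:f\in\cN\}$ has dimension $I-3$.

Since $\Delta\phi$ is parallel to $\phi$, we have $\inner{\ed\phi,\cD\sigma}_{L^2}=\inner{\ed\phi,\ed\sigma}_{L^2}=0$ for all $\sigma\in\Gamma(\xi)$. So $\ed\phi\in\cQ$, and $v_f=\phi$ for $f=1$. Choose an orthonormal basis of $\{\ed v_f:f\in\cN\}$ that starts with $\ed\phi/\|\ed\phi\|$. Its first member contributes $2$ to \eqref{eq:4k}. Each of the other $I-4$ members contributes at least $1$, because $Q\leq0$ on $\cN$. Thus $I-2\leq4k-2$.
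\end{proof}

\subsection{Proofs of \eqref{eq:main2} and Theorem \ref{thm:conj}}

The last argument gained from one strictly negative direction. We now show that there are many such directions. The next lemma is a version of Caniato's scalar spectral inequality \cite{Ca}, with the sum of the negative eigenvalues in place of their number. Like his proof, ours uses balanced projective test functions, which go back to \cite{BLY}.

\begin{lemma}\label{lem:neg}
Let $U\leq P$ be smooth two-forms on $\Si$ with $P>0$. Let $\lambda_n\geq-1$ be the eigenvalues of $Q_U(f)=\int|\ed f|^2-\int f^2U$ with respect to $\int f^2P$. Then
\[
\sum_{\lambda_n<0}|\lambda_n|\geq\frac1{16\pi}\int_\Si U-\frac1{64\pi}\int_\Si P-\frac g4 .
\]
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\frac1{4\pi}\int(U-\frac14P)\rfloor$. The right-hand side is less than $\frac14(\ell+1-g)$, so we may assume $\ell\geq g$. Take a holomorphic line bundle of degree $\ell$. Its space of holomorphic sections has dimension $p\geq\ell+1-g$. Any smooth two-form $\Omega$ with $\int\Omega=2\pi\ell$ is the curvature of a Hermitian metric on this bundle, and we choose one with $2\Omega\leq U-\frac14P$.

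For a basis $s_1,\dots,s_p$ of holomorphic sections, let $f_{ab}$ be the pointwise Hermitian product of $s_a$ and $s_b$, and let $F=\sum_af_{aa}$. Then $\sum|f_{ab}|^2=F^2$. The $(1,0)$ and $(0,1)$ parts of $\ed f_{ab}$ are orthogonal, so $\sum|\ed f_{ab}|^2=2F\sum_a|\nabla s_a|^2$. Bochner's formula $\Delta F\,\ed\Si=2\sum_a|\nabla s_a|^2\ed\Si-2F\Omega$ now gives
\begin{equation}\label{eq:test}
\sum_{a,b}Q_U(f_{ab})=-\int|\ed F|^2+\int F^2(2\Omega-U)\leq-\frac14\int F^2P .
\end{equation}

The function $\int F^2P$ is proper on the $\mathrm{SL}(p,\C)$-orbit of a basis, so it has a minimum there. At the minimum, $\int f_{ab}FP$ is a multiple of $\delta_{ab}$. After scaling, the $s_a$ are orthonormal in $L^2(FP)$, and $\int F^2P=p$.

Let $\psi_n$ be the eigenfunctions, normalised in $L^2(P)$. Bessel's inequality in $L^2(FP)$, applied to the sections $\psi_ns_a/F$, gives
\[
\sum_{a,b}\Big|\int f_{ab}\psi_nP\Big|^2\leq\sum_a\int\frac{\psi_n^2|s_a|^2}{F}P=1 .
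\]
Expanding the $f_{ab}$ in eigenfunctions, we see that the left side of \eqref{eq:test} is at least $-\sum_{\lambda_n<0}|\lambda_n|$. Hence $\sum_{\lambda_n<0}|\lambda_n|\geq p/4$.
\end{proof}

We apply the lemma to $U=(|A|^2+\Ric(\nu,\nu))\,\ed\Si$. The Gauss equation and $\int K\,\ed\Si=2\pi(2-2g+b)$ give
\begin{equation}\label{eq:GB}
\frac1{4\pi}\int_\Si U=2g-2-b+\frac1{4\pi}\int_\Si h^2+\Ric(e_1,e_1)+\Ric(e_2,e_2)\,\ed\Si .
\end{equation}

\begin{proof}[Proof of \eqref{eq:main2}]
Here $C$ denotes universal constants. Note that $w\geq1$, by Lemma \ref{lem:count} with $t=0$. Let $P$ be the sum of $(|A|^2+2J^2)\,\ed\Si$ and a positive smooth two-form of integral $1$. By \eqref{eq:GB}, both $\frac1{4\pi}\int U$ and $\frac1{4\pi}\int P$ differ from $2g-b$ by at most $Cw$. Lemma \ref{lem:neg} therefore gives
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_{\lambda_n<0}|\lambda_n|\geq\frac g8-\frac b4-Cw .
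\end{equation}
Take $\cN$ to be the span of the eigenfunctions with $\lambda_n\leq0$. On $\cN$ we have $0\leq-Q(f)\leq\int f^2P$, and $\Lambda$ is the trace of $-Q$ with respect to $\int f^2P$.

Fix $\eps\in(0,\frac14]$. Let $\cN'\subset\cN$ correspond to the span of those $v_l$ with $x_l>H_0^2/\eps^2$. By \eqref{eq:xl}, its codimension $c'$ is at most $Cw/\eps^2$. For $f\in\cN'$ we have $H_0\|v_f\|\leq\eps\|\ed v_f\|$, and so $|e(v_f)|\leq2\eps\|\ed v_f\|^2$. By \eqref{eq:comp2} and \eqref{eq:vf},
\begin{equation}\label{eq:slack}
(1-2\eps)\|\ed v_f\|^2-Q(f)\leq2\|\Pi\,\ed v_f\|^2\leq2\int f^2P .
\end{equation}

Choose a basis $f_l$ of $\cN'$ which is orthogonal in $L^2(P)$ and for which the forms $\ed v_{f_l}$ are orthonormal. Then \eqref{eq:slack} gives $\int f_l^2P\geq\frac12(1-2\eps)$. Consequently
\[
-\sum_lQ(f_l)\geq\frac{1-2\eps}2\sum_l\frac{-Q(f_l)}{\int f_l^2P}\geq\frac{1-2\eps}2(\Lambda-c').
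\]
Sum the first inequality of \eqref{eq:slack} over this basis and use Proposition \ref{prop:trace}. This yields
\[
I+\tfrac12\Lambda-\tfrac32c'\leq\frac{\cT}{1-2\eps}\leq(1+4\eps)\cT\leq4g-2b+C\eps g+\frac{Cw}\eps .
\]
With \eqref{eq:Lambda} we obtain
\[
I\leq\frac{63}{16}g-\frac{15}8b+C\eps g+\frac{Cw}{\eps^2},
\]
and it remains to choose $\eps$ small in terms of $\delta$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Now $U\geq0$. We apply Lemma \ref{lem:neg} with $P>U$ and let $P$ decrease to $U$. Since $\lambda_n\geq-1$, the lemma and \eqref{eq:GB} give
\[
i_{\A_h}\geq\frac3{64\pi}\int_\Si U-\frac g4\geq\frac{g-3}8+\frac3{64\pi}(h^2+2\rho)\Area(\Si).
\]
Also $I\geq1$, because $Q(1)\leq0$. Hence $\frac{11}8I\geq i_{\A_h}+\frac38$, which proves the inequality.

For the last statement, compose a hyperelliptic double cover $\phi:\Si\to\Sp^2$ with the inclusion of a small round sphere. This is a branched CMC immersion whose genus is arbitrary, and $Q(f)=\int|\ed f|^2-|\ed\phi|^2f^2$. By Theorem \ref{thm:gauss}, $I\leq8$.
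\end{proof}

\appendix
\section{Counting eigenvalues of rough Laplacians}

The following lemma replaces the heat kernel estimate used in \cite{SS}. It comes from the sum rules of Harrell and Stubbe \cite{HS}, in the form given for submanifolds by El Soufi, Harrell and Ilias \cite{EHI}; see also \cite{HH} for the passage to Riesz means. We include a proof, since we need bundles and branch points.

\begin{lemma}\label{lem:count}
Let $u:\Si\to N\hookrightarrow\R^d$ be a branched CMC $h$-immersion. Let $\nabla$ be a smooth metric connection on a real vector bundle of rank $k$ over $\Si$, and let $\lambda_l$ be the eigenvalues of $\|\nabla s\|^2$ with respect to $\|s\|^2$. Then for all $t\geq0$,
\[
\#\{l:\lambda_l\leq tH_0^2\}\leq\frac{9k}{16}\Big(t+\frac14\Big)w .
\]
\end{lemma}

\begin{proof}
The Dirichlet integral is conformally invariant, and $\ed\Si$ is a smooth density vanishing at finitely many points. So the spectrum is discrete and there is an orthonormal basis of smooth eigensections $s_l$. Put $\eta_l=\lambda_l+H_0^2/4$. For each coordinate $u^\alpha$ of $u$,
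\[
(\nabla^*\nabla-\lambda_l)(u^\alpha s_l)=-\vec H^\alpha s_l-2\nabla_{\nabla u^\alpha}s_l\in L^2(\ed\Si).
\]
Let $c_{ln}=c_{nl}=\sum_\alpha\inner{u^\alpha s_l,s_n}_{L^2}^2$. We have $\sum_\alpha|\nabla u^\alpha|^2=2$ and $\sum_\alpha\vec H^\alpha\nabla u^\alpha=0$. Parseval's identity therefore gives
\[
\sum_n(\eta_n-\eta_l)c_{ln}=2,\qquad\sum_n(\eta_n-\eta_l)^2c_{ln}=4\lambda_l+\int_\Si|\vec H|^2|s_l|^2\,\ed\Si\leq4\eta_l .
\]
Hence, for $z>0$,
\[
\sum_{\eta_l<z}\big(2(z-\eta_l)^2-4(z-\eta_l)\eta_l\big)\leq\sum_{\eta_l<z}\sum_n(z-\eta_l)(z-\eta_n)(\eta_n-\eta_l)c_{ln}\leq0 .
\]
For the last step, the terms with $\eta_n<z$ cancel by antisymmetry, and the others are non-positive.

In terms of $M(z)=\sum_l(z-\eta_l)_+^2$, this says $3M\leq zM'$. So $M(z)/z^3$ is non-decreasing. Enlarging the induced metric slightly to a smooth conformal metric can only lower the eigenvalues. Weyl's law for such metrics shows that the limit of $M(z)/z^3$ is at most $k\Area(\Si)/(12\pi)$. Therefore
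\[
\#\{l:\eta_l\leq T\}\leq\frac{M(3T)}{4T^2}\leq\frac{9k}{16\pi}\,T\Area(\Si),
\]
and we take $T=(t+\frac14)H_0^2$.
\end{proof}

\end{document}
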